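\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\UConf}{UConf}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[TC of graph configuration spaces below the stable range]{Topological complexity of configuration spaces of graphs below the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

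\begin{abstract}
The ordered configuration space of $n\ge2$ particles on a connected graph with $m\ge2$ essential vertices has topological complexity at most $2\min\{n,m\}$. We show, for every graph and every $n$, that this bound is attained if and only if the pure braid group has cohomological dimension $\min\{n,m\}$. The case $n\ge2m$ is Farber's conjecture, proved by Knudsen. The analogous statement holds for all sequential topological complexities.

The proof rests on a new lower bound for non-positively curved cube complexes, which uses neither tori nor subgroups with disjoint conjugates. We apply it to complete and complete bipartite graphs, including cases where the zero-divisor cup-length is too small over every field.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ labelled robots share a network of tracks, represented by a finite connected graph $G$. Their safe positions form the configuration space
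\[
\Conf_n(G)=\{(x_1,\dots,x_n)\in G^n \mid x_i\ne x_j \text{ whenever } i\ne j\}.
\]
A motion planner takes two configurations and returns a path from one to the other. In general this cannot be done by a single continuous rule, and Farber's invariant \cite{Far03} counts how many rules are needed.

\begin{definition}
The \emph{topological complexity} $\TC(X)$ is the least $k$ for which $X\times X$ is a union of $k+1$ open sets, over each of which a path from $x$ to $y$ can be chosen continuously in $(x,y)$.
\end{definition}

Let $m$ be the number of essential vertices of $G$, meaning those of valence at least $3$, and assume $m\ge2$. The space $\Conf_n(G)$ is aspherical and has a model of dimension $\min\{n,m\}$ \cite{Swi}. Its fundamental group $P_n(G)$ therefore satisfies
\begin{equation}\label{eq:upper}
\TC(\Conf_n(G))\le 2\cd P_n(G)\le 2\min\{n,m\}.
\end{equation}
Farber \cite{Far05} conjectured that both inequalities are equalities in the stable range $n\ge2m$, and proved this for trees. L\"utgehetmann and Recio-Mitter \cite{LR} treated fully articulated graphs and most banana graphs. Knudsen proved the conjecture for planar graphs \cite{Knu21} and then for all graphs \cite{Knu22}; see also his survey \cite{Knu24}.

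The problem of understanding smaller $n$ was raised in \cite{LR}. Knudsen's theorem gives the lower bound $2\min\{\lfloor n/2\rfloor,m\}$ for $n\ge4$. This is the exact value for trees \cite{LR,AGH}, but for $n\le m$ it is at most half of the right-hand side of \eqref{eq:upper}. The reason is that it comes from tori in which each circle needs two particles.

In Theorem \ref{thm:D} we remove the restriction to the stable range. For all $n\ge2$ and all $G$ with $m\ge2$,
\[
\TC(\Conf_n(G))=2\min\{n,m\}\quad\Longleftrightarrow\quad \cd P_n(G)=\min\{n,m\}.
\]
Thus a single non-zero class of degree $\min\{n,m\}$, with arbitrary local coefficients, forces the topological complexity to be maximal. Nothing needs to be known about the shape of this class. This is a special property of labelled particles: the corresponding statement fails for tori, and also for unordered configuration spaces of trees \cite{LR}.

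The same method improves Knudsen's lower bound (Theorem \ref{thm:S}) and gives new exact values (Theorem \ref{thm:K}). For instance, $n$ robots on the complete graph $K_p$ have complexity $2n$ precisely when $p\ge2n+1$, and
\[
\TC(\Conf_n(K_{p,q}))=2\min\Big\{n,\Big\lfloor\frac{n+p-1}{2}\Big\rfloor\Big\}\qquad(3\le p\le q,\ \ 2\le n\le 2q-p).
\]
All of these results are proved for the sequential invariants $\TC_r$.

Earlier computations use either the zero-divisor cup-length or a pair of subgroups with disjoint conjugates \cite{GLO,FO}. The first tool cannot prove Theorem \ref{thm:D} (Proposition \ref{prop:zcl}), and a cohomology class does not supply the subgroups needed for the second. We work instead with the classes dual to the hyperplanes of a cube complex, with coefficients in permutation modules. They are usually not zero-divisors. The main step shows that a suitable product of three of them nevertheless has weight three, after which further factors can be attached one at a time. This gives a lower bound for cube complexes in general (Theorem \ref{thm:cubes}). To apply it we shift the labels of the particles cyclically, a device that is used for tori in \cite{LR}, following \cite{Far05}.

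We do not settle the unstable range completely. The last section shows that the first inequality in \eqref{eq:upper} is also an equality when $\cd P_n(G)=2$, describes the case that remains open, and draws a consequence for unordered configuration spaces.

\section{Topological complexity}

In this section $X$ is a finite connected aspherical complex with fundamental group $\pi$, and $r\ge2$.

\begin{definition}[\cite{Rud}]
The \emph{sequential topological complexity} $\TC_r(X)$ is the least $k$ for which $X^r$ is a union of $k+1$ open sets, each of which can be deformed within $X^r$ into the diagonal. In particular $\TC_2=\TC$.
\end{definition}

The following facts are standard. The equality $\cat(X)=\cd\pi$ is due to Eilenberg--Ganea and Stallings.

\begin{prop}[\cite{Far03,Rud,FO}]\label{prop:basic}
The number $\TC_r$ is a homotopy invariant and does not increase on passing to a homotopy retract. Moreover,
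\[
\TC_r(X)\le r\cat(X)=r\cd\pi .
\]
\end{prop}

For lower bounds we use the weights of Farber and Grant. Coefficients are modules over $\F[\pi^r]$, where $\F$ is a field.

\begin{definition}[cf.\ \cite{FG}]
A class $\alpha\in H^*(X^r;M)$ has \emph{weight at least $k$} if $f^*\alpha=0$ for every map $f\colon Y\to X^r$ with the following property: $Y$ is a locally finite polyhedron and is a union of $k$ open sets, on each of which $f$ is homotopic to a map into the diagonal.
\end{definition}

\begin{prop}[cf.\ \cite{FG}]\label{prop:weights}
If a non-zero class has weight at least $k$, then $\TC_r(X)\ge k$. Lower bounds on weights add under cup products. They are preserved by coefficient homomorphisms and by pulling back along a projection $X^r\to X^2$.
\end{prop}

\begin{proof}
If $\alpha$ vanishes on the union of $k$ of the open sets and $\beta$ on the union of the others, then $\alpha\beta$ vanishes on $Y$, by the relative cup product. The other statements are immediate from the definition.
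\end{proof}

Let $\Delta\le\pi^r$ be the diagonal subgroup and put $\Omega=\pi^r/\Delta$. The augmentation sequence
\begin{equation}\label{eq:aug}
0\to I\to\F[\Omega]\to\F\to0
\end{equation}
defines the \emph{canonical class} $v\in H^1(X^r;I)$ of \cite{CF,EFMO}. The sequence splits over $\Delta$, so $v$ has weight at least $1$.

\section{Configuration spaces of graphs}

Unless we say otherwise, $G$ is a finite connected graph with $m\ge1$ essential vertices and with its vertices of valence $2$ suppressed. Then $\Conf_n(G)$ is connected. By the next result, $\TC_r(\Conf_n(G))$ is non-decreasing in $n$.

\begin{prop}[{\cite[Proposition 5.6]{LR}}]\label{prop:retract}
For $k\le n$ the space $\Conf_k(G)$ is a homotopy retract of $\Conf_n(G)$.
\end{prop}

\subsection{A combinatorial model}
We use the ordered version $X_n(G)$ of \'Swi\k{a}tkowski's cube complex. A $0$-cube places each particle on an essential vertex or inside an edge. It has at most one particle per vertex, and it records the order of the particles on each edge.

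Let $h$ be a half-edge at an essential vertex occupied by particle $i$. The \emph{move} $(h,i)$ slides this particle along $h$ into the edge, where it becomes the particle nearest to that end. A $d$-cube consists of a $0$-cube and $d$ moves of distinct particles, performed independently.

\begin{prop}[\cite{Swi,CL}]
The complex $X_n(G)$ is a finite non-positively curved cube complex of dimension $\min\{n,m\}$, and it is a deformation retract of $\Conf_n(G)$.
\end{prop}

Non-positive curvature is proved in \cite{Swi} for the unordered complex, of which $X_n(G)$ is a covering. One also obtains a deformation retract if vertices of valence $2$ are kept and treated like essential ones \cite{CL}.

\begin{definition}
A \emph{coloured cube complex} is a finite connected non-positively curved cube complex whose edges are oriented and coloured. We require opposite sides of a square to have the same colour and direction, and adjacent sides to have different colours.

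Two colours \emph{conflict} if they do not occur on adjacent sides of any square. In particular, every colour conflicts with itself.
\end{definition}

We colour each edge of $X_n(G)$ by its move $(h,i)$ and orient it in the direction of that move. Two colours conflict whenever they involve the same particle or the same vertex of $G$.

\subsection{Wall classes}
Let $X$ be a coloured cube complex with fundamental group $\pi$. The hyperplanes of the CAT(0) complex $\wt X$ inherit colours and transverse orientations, and $\pi$ preserves both. Hyperplanes with conflicting colours do not cross. Hence the set $\cH_a$ of hyperplanes of colour $a$ is the edge set of a dual oriented tree $T_a$, and there is an equivariant map $\wt X\to T_a$.

\begin{definition}
The \emph{wall class} $w_a\in H^1(X;\F[\cH_a])$ is represented by the equivariant cocycle which sends an edge of colour $a$ to its hyperplane and every other edge to $0$. For a set $\kappa$ of colours, taken in any order, put
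\[
w_\kappa=\prod_{a\in\kappa}w_a\in H^{|\kappa|}(X;\F[\cH_\kappa]),\qquad \cH_\kappa=\prod_{a\in\kappa}\cH_a .
\]
\end{definition}

The classes $w_a$ are the components of the usual hyperplane cocycle \cite{NR}. The product $w_\kappa$ is pulled back from the tautological top-dimensional cocycle on $\prod_{a\in\kappa}T_a$. It is therefore represented by the cocycle which sends a cube with colour set $\kappa$ to its tuple of hyperplanes, up to sign, and all other cubes to $0$.

The class $w_a$ vanishes on any subgroup that fixes a vertex of $T_a$. If $b$ conflicts with $a$, then a hyperplane of colour $b$ maps to a single point of $T_a$. Since $\pi$ acts without inversions, we obtain the following.

\begin{prop}\label{prop:conflict}
If $a$ and $b$ conflict, then $w_a$ vanishes on the stabilizer of every hyperplane of colour $b$.\qed
\end{prop}

\begin{ex}
For the tripod $G$, the complex $X_2(G)$ is a circle of twelve edges with six leaves attached. Each colour occurs twice on the circle, in opposite directions, so counting crossings with constant coefficients gives the zero class. The two edges belong to different orbits of hyperplanes, however, so every wall class is non-zero.
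\end{ex}

For a set $\Lambda$ of colours, let $X_\Lambda\subset X$ consist of the cubes all of whose colours lie in $\Lambda$.

\begin{prop}\label{prop:detect}
Let $A$ be a component of $X_\Lambda$ with $\dim A=\cd\pi_1(A)=d$. Then there are a field $\F$ and a set $\kappa$ of $d$ colours such that $w_\kappa\ne0$.
\end{prop}

\begin{proof}
The links of $A$ are full subcomplexes of the links of $X$. Hence $\rho=\pi_1(A)$ is a subgroup of $\pi$, and $\wt A$ is a convex subcomplex of $\wt X$.

The $\Z\rho$-module $D=H^d(A;\Z\rho)$ is non-zero and finitely generated, so it has a simple quotient. A simple module is a vector space over some prime field $\F$. It follows that $H^d(A;\F\rho)=D\otimes\F\ne0$.

The hyperplanes through a $d$-cube of $\wt A$ meet inside $\wt A$ in a convex set of dimension $0$, that is, in one point. So the cube is determined by its tuple of hyperplanes. Every equivariant $d$-cochain on $\wt A$ with values in $\F\rho$ is therefore a sum of cochains $\mu_\kappa\circ w_\kappa$, where the maps $\mu_\kappa\colon\F[\cH_\kappa]\to\F\rho$ are $\rho$-linear. If all the classes $w_\kappa$ with $|\kappa|=d$ vanished, then so would $H^d(A;\F\rho)$.
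\end{proof}

\section{Arbitrary graphs}

The \emph{conflict graph} of a set of colours has these colours as vertices, two distinct ones being joined when they conflict. Our general lower bound reads as follows.

\begin{thm}\label{thm:cubes}
Let $X$ be a coloured cube complex, and let $\kappa$ and $\lambda$ be disjoint sets of colours with $|\kappa|\ge2$. Suppose that $w_\kappa$ and $w_\lambda$ are non-zero over the same field, and that the conflict graph of $\kappa\cup\lambda$ is connected. Then for all $r\ge2$
\[
\TC_r(X)\ge(r-1)|\kappa|+|\lambda| .
\]
\end{thm}

For Salvetti complexes and $r=2$, the conclusion holds without the connectivity assumption, by Cohen and Pruidze \cite{CP}. In that setting every clique of colours spans a torus, whereas here no torus need exist.

We will deduce three statements about graphs. In each of them $r\ge2$ is arbitrary.

\setcounter{thmA}{22}
\begin{thmA}\label{thm:W}
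If a product of $d\ge2$ wall classes of distinct colours is non-zero on $X_n(G)$, then $\TC_r(\Conf_n(G))\ge rd$.
\end{thmA}

\setcounter{thmA}{3}
\begin{thmA}\label{thm:D}
Let $G$ be a connected graph with $m\ge2$ essential vertices, and let $n\ge2$. Then
\[
\TC_r(\Conf_n(G))=r\min\{n,m\}
\]
if and only if $\cd P_n(G)=\min\{n,m\}$.
\end{thmA}

\setcounter{thmA}{18}
\begin{thmA}\label{thm:S}
Let $H\subset G$ be a connected subgraph with $\cd P_k(H)=k$. Suppose that $j$ essential vertices of $G$ lie outside $H$, where $k+j\ge2$. Then
\[
\TC_r(\Conf_n(G))\ge r(k+j)\qquad\text{for all } n\ge k+2j .
\]
\end{thmA}

In Theorem \ref{thm:S} we allow $k=0$ and $H=\emptyset$. That case is Knudsen's bound \cite{Knu22}, and it contains Farber's conjecture.

The proof of Theorem \ref{thm:cubes} has two ingredients. Let $w_a^{(i)}$ be the pull-back of $w_a$ along the $i$-th projection $X^r\to X$. For a set $\Sigma$ of pairs $(a,i)$, let $w_\Sigma$ be the product of the corresponding classes.

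\begin{prop}\label{prop:three}
Let $a,b,c$ be distinct colours such that $b$ conflicts with both $a$ and $c$. Then the class $(w_aw_c)\times w_b$ on $X\times X$ has weight at least $3$.
\end{prop}

\begin{prop}\label{prop:add}
Suppose that $w_\Sigma$ has weight at least $k$, and that $\Sigma$ contains a pair $(b,i)$ with $b$ conflicting with $a$. Then $w_\Sigma\, w_a^{(j)}$ has weight at least $k+1$ for every $j$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:cubes}]
Since $w_\kappa\ne0$, some cube has colour set $\kappa$. So distinct colours in $\kappa$ do not conflict, and the same is true of $\lambda$. The conflict graph is thus bipartite. As it is connected and $|\kappa|\ge2$, some $b\in\lambda$ conflicts with two colours $a,c\in\kappa$. By Propositions \ref{prop:three} and \ref{prop:weights}, the class $w_a^{(1)}w_c^{(1)}w_b^{(2)}$ has weight at least $3$.

List the remaining colours of $\kappa\cup\lambda$ so that each conflicts with an earlier one or with one of $a,b,c$. Multiply by their wall classes in this order, using the first factor of $X^r$ for $\kappa$ and the second for $\lambda$. Then multiply by all $w_e^{(j)}$ with $e\in\kappa$ and $3\le j\le r$. Proposition \ref{prop:add} applies at every step; for the last steps, recall that $e$ conflicts with itself. We find that
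\[
w_\kappa\times w_\lambda\times w_\kappa\times\dots\times w_\kappa
\]
has weight at least $(r-1)|\kappa|+|\lambda|$. Since $X$ is finite and $\F$ is a field, this class is non-zero by the K\"unneth theorem. Now apply Proposition \ref{prop:weights}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
Let $w_\kappa\ne0$ with $|\kappa|=d$. After relabelling the particles,
\[
\kappa=\{(h_1,1),(h_2,2),\dots,(h_d,d)\},
\]
where the half-edges $h_i$ lie at distinct vertices. Permuting the labels $1,\dots,d$ cyclically is an automorphism of $X_n(G)$, and it carries $\kappa$ to
\[
\lambda=\{(h_1,2),(h_2,3),\dots,(h_d,1)\}.
\]
So $w_\lambda\ne0$ as well. The two sets are disjoint because $d\ge2$. In the sequence
\[
(h_1,1),\ (h_1,2),\ (h_2,2),\ (h_2,3),\ \dots,\ (h_d,d),\ (h_d,1)
\]
consecutive terms share a vertex or a particle. The conflict graph is therefore connected, and Theorem \ref{thm:cubes} applies.
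\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Put $d=\min\{n,m\}=\dim X_n(G)$. Proposition \ref{prop:basic} gives $\TC_r(\Conf_n(G))\le r\cd P_n(G)\le rd$, which proves necessity. If $\cd P_n(G)=d$, apply Proposition \ref{prop:detect} with $A=X_n(G)$ and then Theorem \ref{thm:W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
By Proposition \ref{prop:retract} we may assume $n=k+2j$. Place $k$ particles on $H$, and allow them only the half-edges of $H$ at vertices of valence at least $2$ in $H$. For each of the $j$ given vertices $u$, place two particles next to $u$ and allow them only the half-edges at $u$. This specifies a set of colours $\Lambda$ and a component $A$ of $X_n(G)_\Lambda$.

The $j+1$ groups of particles move independently. Two of the pairs may share an edge, but then each pair stays on its own side. Hence $A=A_0\times\prod_uA_u$. Here $A_0$ is a model of $\Conf_k(H)$ of dimension at most $k$. Each $A_u$ is the model for two particles on a graph with one essential vertex, so it is a graph containing a circle. It follows that $\dim A=\cd\pi_1(A)=k+j$. Proposition \ref{prop:detect} and Theorem \ref{thm:W} finish the proof.
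\end{proof}

We turn to the two ingredients. The second is a relative form of the fact that every zero-divisor of degree one is an image of the canonical class, cf.\ \cite{FM}.

\begin{proof}[Proof of Proposition \ref{prop:add}]
Put $\Gamma=\pi^r$ and $w=w_a^{(j)}$, and let $M$ be the coefficient module of $w$. The class $w_\Sigma$ has coefficients in a permutation module $P=\F[E]$, where $E$ is a set of tuples of hyperplanes.

Let $S$ be the stabilizer of a point $(x,\omega)\in E\times\Omega$. Since $S$ fixes $x$, its $i$-th projection stabilizes a hyperplane of colour $b$. Since $S$ fixes $\omega$, its $j$-th projection is conjugate to its $i$-th projection, and so stabilizes such a hyperplane too. Thus $w|_S=0$ by Proposition \ref{prop:conflict}.

Tensoring \eqref{eq:aug} with $P$ gives an extension
\[
0\to P\otimes I\to\F[E\times\Omega]\to P\to0
\]
with class $1_P\otimes v$, and hence an exact sequence
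\[
\operatorname{Hom}_\Gamma(P\otimes I,P\otimes M)\to\Ext^1_\Gamma(P,P\otimes M)\to\Ext^1_\Gamma(\F[E\times\Omega],P\otimes M).
\]
By Shapiro's lemma, the last group is the product of the groups $H^1(S;P\otimes M)$ over orbit representatives $(x,\omega)$. The image of $1_P\otimes w$ has components $x\otimes w|_S=0$. Therefore $1_P\otimes w=\mu_*(1_P\otimes v)$ for some $\Gamma$-map $\mu\colon P\otimes I\to P\otimes M$. Taking the Yoneda product with $w_\Sigma\in\Ext^*_\Gamma(\F,P)$ gives
\[
w_\Sigma\, w=\pm\mu_*(w_\Sigma\, v).
\]
The right-hand side has weight at least $k+1$ by Proposition \ref{prop:weights}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:three}}
As in \cite{FGLO}, we convert a cover into an equivariant map to a join whose stabilizers are centralizers. In \cite{FM,Dra} these centralizers are controlled by hyperbolicity. Ours can be large, so we sort them by how they act on the tree $T_b$.

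Put $\Gamma=\pi\times\pi$ and identify $\Omega$ with $\pi$, where $(s,t)\cdot g=sgt^{-1}$. Let $f\colon Y\to X\times X$ be a map, and let $Y=U_0\cup U_1\cup U_2$ be an open cover such that each $f|_{U_i}$ is homotopic to a map into the diagonal. Let $\wt Y\to Y$ be the induced $\Gamma$-covering. We have to show that $f^*((w_aw_c)\times w_b)=0$.

\medskip
\noindent\emph{Step 1: reduction to missing a point.}
Collapse the edges of $\wt X$ whose colour is not $a$, $b$ or $c$. The result $Z$ is a restriction quotient in the sense of \cite[Section 2.3]{CS}. It is a CAT(0) cube complex whose hyperplanes are those of $\wt X$ with these three colours, with the same crossings. All its squares have colours $a$ and $c$, so $\dim Z\le2$ and $Z$ is complete. The edges of colour $b$ lie in no square. Each of them separates $Z$, and they correspond bijectively to the edges of $T_b$.

The map $f$ induces an equivariant map $\bar f\colon\wt Y\to Z\times Z$. Call a cube of $Z\times Z$ \emph{marked} if it is a square in the first factor times an edge of colour $b$ in the second. Marked cubes are maximal, they form finitely many orbits, and each is fixed pointwise by its stabilizer.

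It suffices to construct an equivariant map
\[
R\colon\wt Y\to Z\times Z
\]
which misses an interior point of every marked cube. Indeed, the missed points can then be chosen equivariantly, and radial projection pushes $R$ off all open marked cubes. After this, the composite of $R$ with
\[
Z\times Z\to T_a\times T_c\times T_b
\]
lands in the $2$-skeleton. Our class is pulled back from a cellular $3$-cocycle on this product of trees. As $R$ is equivariantly homotopic to $\bar f$ along geodesics, the class vanishes on $Y$.

\medskip
\noindent\emph{Step 2: a map to a join.}
The covering of $X\times X$ with fibre $\Omega$ has a section over the diagonal. So on the preimage of each $U_i$ in $\wt Y$ there is a locally constant equivariant map to $\Omega$. A partition of unity combines these into an equivariant map
\[
F\colon\wt Y\to K=\Omega*\Omega*\Omega .
\]
The complex $K$ is countable and $2$-dimensional.

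For a simplex $\sigma$ of $K$, let $H_\sigma\le\pi$ be generated by the elements $g'g^{-1}$, where $g$ and $g'$ are vertices of $\sigma$. Let $N_\sigma$ be the centralizer of $H_\sigma$. For any vertex $g$ of $\sigma$, the stabilizer of $\sigma$ is
\[
S_\sigma=\{(s,g^{-1}sg)\mid s\in N_\sigma\}.
\]
As $\sigma$ grows, $H_\sigma$ grows, while $N_\sigma$ and $S_\sigma$ shrink.

In a CAT(0) group, the centralizer of a finite set is finitely generated \cite[III.$\Gamma$.4]{BH}. A finitely generated group acting on a tree without inversions either fixes a vertex or contains a hyperbolic element \cite[I.6.5]{Ser}. Hence $\sigma$ has exactly one of the following types:
\begin{itemize}
\item[(H)] $N_\sigma$ contains an element that is hyperbolic on $T_b$;
\item[(V)] $N_\sigma$ fixes exactly one vertex of $T_b$;
\item[(E)] $N_\sigma$ fixes an edge of $T_b$.
\end{itemize}
Along an increasing chain of simplices, the types occur in this order.

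\medskip
\noindent\emph{Step 3: convex carriers.}
We assign to each $\sigma$ a non-empty closed convex set $C(\sigma)\subset Z\times Z$.

For type (E), let $C(\sigma)$ be the fixed set of $S_\sigma$. It contains a product of two edges of colour $b$.

For type (V), the second projection of $S_\sigma$ fixes a unique vertex $o$ of $T_b$. Let $B\subset Z$ be the preimage of $o$, and put $C(\sigma)=Z\times B$.

For type (H), let $\ell\subset T_b$ be the axis of a hyperbolic element of $N_\sigma$. The group $H_\sigma$ commutes with this element, so it acts on $\ell$ by translations. Join the midpoints of the corresponding consecutive edges of colour $b$ in $Z$ by geodesics. Each of these midpoints separates the earlier ones from the later ones, so we get a geodesic line $L\subset Z$, preserved by $H_\sigma$. There are two subtypes.
\begin{itemize}
\item[(H0)] $H_\sigma$ contains no element that is hyperbolic on $T_b$. Then it fixes $\ell$ and $L$ pointwise. We put
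\[
C(\sigma)=\bigcap_{g\in\sigma}\Delta_g,\qquad \Delta_g=\{(gy,y)\mid y\in Z\}.
\]
This set contains $(x,g^{-1}x)$ for all $x\in L$ and $g\in\sigma$.
\item[(H1)] $H_\sigma$ contains such an element. Then $\ell$ is the common axis of all the hyperbolic elements of $H_\sigma$, so it depends only on $\sigma$. We put $C(\sigma)=L\times g^{-1}L$, which does not depend on the vertex $g\in\sigma$.
\end{itemize}
In all cases $C(\gamma\sigma)=\gamma C(\sigma)$ for $\gamma\in\Gamma$.

The carriers of types (V) and (H0) miss the open marked cubes, because $B$ has no edge of colour $b$ and because $\pi$ preserves colours. A carrier of type (H1) is a plane. Consequently,
\begin{equation}\label{eq:null}
\text{a carrier of type (H) or (V) meets each marked cube in a null set.}
\end{equation}

\medskip
\noindent\emph{Step 4: the carriers along a flag intersect.}
For a flag $\varphi=(\sigma_0\subset\dots\subset\sigma_j)$ of simplices, put $C(\varphi)=\bigcap_iC(\sigma_i)$. We prove $C(\varphi)\ne\emptyset$ by induction on $j$. The intersection $C'$ of the carriers with $i<j$ is non-empty, closed, convex and $S_{\sigma_j}$-invariant.

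If $\sigma_j$ has type (E), the nearest-point projection to $C'$ of a fixed point of $S_{\sigma_j}$ lies in $C(\varphi)$.

If $\sigma_j$ has type (V), map $C'$ to $T_b$ through the second factor. The image is connected and invariant. If it missed $o$, then the edge at $o$ pointing towards it would be fixed, which is impossible. So $C'$ meets $Z\times B$.

If $\sigma_j$ has type (H0), then so do its faces, and $C(\varphi)=C(\sigma_j)$.

If $\sigma_j$ has type (H1), its faces of type (H1) have the same line $L$. For a face $\sigma_i$ of type (H0), the group $H_{\sigma_i}\le H_{\sigma_j}$ acts on $\ell$ by translations and has no hyperbolic element, so it fixes $L$ pointwise. Hence $(x,g^{-1}x)\in C(\varphi)$ for $x\in L$ and $g\in\sigma_0$.

\medskip
\noindent\emph{Step 5: construction of $R$.}
For each flag $\varphi$ we define a map $p_\varphi\colon Z\times Z\to C(\varphi)$. If $\varphi$ contains no simplex of type (E), let $p_\varphi$ be the nearest-point projection. Otherwise the largest simplex of $\varphi$ has type (E), so the stabilizer of $\varphi$ fixes $C(\varphi)$ pointwise. In that case let $p_\varphi$ be a constant map, chosen once for each orbit of flags and extended equivariantly. In both cases $p_{\gamma\varphi}(\gamma z)=\gamma p_\varphi(z)$.

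The flags are the vertices of the second barycentric subdivision $K''$. A point of $K$ can thus be written as $t=t_0\varphi_0+t_1\varphi_1+t_2\varphi_2$, where $\varphi_0\subset\varphi_1\subset\varphi_2$ are flags. Using convex combinations along geodesics, define
\[
\Phi(z,t)=(1-t_2)\Big(\frac{t_0}{1-t_2}\,p_{\varphi_0}(z)+\frac{t_1}{1-t_2}\,p_{\varphi_1}(z)\Big)+t_2\,p_{\varphi_2}(z),
\]
read as $p_{\varphi_2}(z)$ when $t_2=1$. Flags with coefficient zero do not affect the value, so $\Phi$ is well defined. The map
\[
R(y)=\Phi(\bar f(y),F(y))
\]
is continuous and equivariant.

Fix an open simplex $\tau$ of $K''$, and let $\varphi$ be the smallest flag among its vertices. Larger flags have smaller carriers, so $\Phi(z,t)\in C(\varphi)$ for all $z$ and all $t\in\tau$. If $\varphi$ contains a simplex of type (H) or (V), these values meet each marked cube in a null set by \eqref{eq:null}.

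Otherwise $\varphi$ contains a simplex of type (E), and so does every vertex of $\tau$. All the maps $p_{\varphi_i}$ involved are then constant. Hence $\Phi(z,t)$ depends only on $t\in\tau$, and it is locally Lipschitz in $t$ by convexity of the metric. Since $\dim\tau\le2$, the values again have $3$-dimensional measure zero.

There are countably many simplices $\tau$. The image of $R$ therefore meets each marked cube in a null set, and Step 1 completes the proof.\qed

\section{Complete graphs and complete bipartite graphs}

\setcounter{thmA}{10}
\begin{thmA}\label{thm:K}
Let $n\ge2$ and $r\ge2$.
\begin{enumerate}
\item If $G$ has $K_{2n+1}$ or $K_{n+1,n+1}$ as a minor, then $\TC_r(\Conf_n(G))=rn$.
\item For $p\ge4$, we have $\TC_r(\Conf_n(K_p))=rn$ if and only if $p\ge2n+1$.
\item For $3\le p\le q$ and $n\le2q-p$,
\[
\TC_r(\Conf_n(K_{p,q}))=r\min\Big\{n,\Big\lfloor\frac{n+p-1}2\Big\rfloor\Big\}.
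\]
\end{enumerate}
\end{thmA}

After the previous section, only estimates for the cohomological dimension are needed. We state them first.

\begin{prop}\label{prop:minor}
If $n\ge2$ and $G$ has $K_{2n+1}$ or $K_{n+1,n+1}$ as a minor, then $H_n(\Conf_n(G);\Z/2)\ne0$.
\end{prop}

\begin{prop}\label{prop:Kp}
If $4\le p\le2n$, then $\cd P_n(K_p)<n$.
\end{prop}

\begin{prop}\label{prop:feedback}
If every cycle of $G$ meets a given set of $k$ essential vertices, then $\cd P_n(G)\le(n+k)/2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:K}]
In (1), Proposition \ref{prop:minor} gives $\cd P_n(G)=n\le m$, so Theorem \ref{thm:D} applies. Part (2) follows from (1) and Propositions \ref{prop:Kp} and \ref{prop:basic}.

In $K_{p,q}$, any $p-1$ of the $p$ vertices on the first side meet every cycle. This gives the upper bound in (3), by Propositions \ref{prop:feedback} and \ref{prop:basic}. For $n\le p-1$ the lower bound is (1). For larger $n$, apply Theorem \ref{thm:S} with $H=K_{p,p}$, $k=p-1$ and $j=\lfloor(n-p+1)/2\rfloor\le q-p$.
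\end{proof}

For $n=2$, the cycles in the next proof are the surfaces associated with $K_5$ and $K_{3,3}$ in \cite{Abr}.

\begin{proof}[Proof of Proposition \ref{prop:minor}]
We work modulo $2$. For a graph $G'$, regard $z\in H_1(G')^{\otimes n}$ as a sum of terms $e_1\otimes\dots\otimes e_n$, where the $e_i$ are edges. Call $z$ \emph{disjoint} if the edges in each of its terms are pairwise vertex-disjoint.

For $K_{2n+1}$ and $K_{n+1,n+1}$, take the sum of all ordered $n$-tuples of disjoint edges. It is a cycle in each variable, because deleting the endpoints of $n-1$ disjoint edges leaves a triangle or a $4$-cycle, respectively. So these two graphs carry a non-zero disjoint element.

The existence of such an element clearly passes from a subgraph to the whole graph. It also passes from a contraction $G'/e$ to $G'$. Indeed, $H_1(G')\cong H_1(G'/e)$, and the coefficient of $e$ in a cycle is a sum of coefficients of the other edges at one endpoint of $e$. Hence the coefficient of a term with two edges meeting in $G'$ is a sum of coefficients of terms with two edges meeting in $G'/e$, and all of these vanish.

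So $G$ carries a disjoint element $z\ne0$. For each of its terms, take the $2^n$ cubes of $X_n(G)$ in which particle $i$ moves along one of the halves of $e_i$. The sum of all these cubes is a cycle. A face on which particle $i$ rests inside $e_i$ occurs twice, and the faces on which it rests at a vertex cancel because $z$ is a cycle in the $i$-th variable. There are no cubes of dimension $n+1$, so the cycle is not a boundary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Kp}]
Suppose that $\cd P_n(K_p)=n$, and put $X=X_n(K_p)$. As in the proof of Proposition \ref{prop:detect}, $H^n_c(\wt X;\F)\ne0$ for some field $\F$. Dually, $\wt X$ carries a non-zero, possibly infinite, cellular $n$-cycle. Every codimension-one face of a cube in its support lies in a second cube of the support.

Take a cube of the support, in which particle $i$ moves along a half of the edge $e_i$. The face on which particle $i$ rests inside $e_i$ lies in at most one other $n$-cube, the one using the opposite half of $e_i$. So that cube exists and belongs to the support. Repeating this for a second particle shows that $e_1,\dots,e_n$ are pairwise disjoint.

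The face on which particle $1$ rests at its vertex lies in another cube of the support. There $e_1$ is replaced by an adjacent edge, again disjoint from $e_2,\dots,e_n$. This requires $2n+1$ vertices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:feedback}]
We use vertex explosion, as in \cite{ADK}. For a possibly disconnected graph, let $c(n,G)$ be the largest cohomological dimension of a component of $\Conf_n(G)$. Let $G_u$ be obtained by replacing the vertex $u$ with one leaf for each half-edge at $u$.

All colours at $u$ conflict, so their hyperplanes are dual to a tree. The edge stabilizers are pure braid groups of $n-1$ particles on $G_u$. The vertex stabilizers are pure braid groups of $n$ or $n-1$ particles on $G_u$. Therefore
\[
c(n,G)\le\max\{c(n,G_u),\ c(n-1,G_u)+1\}.
\]
For trees $c(n,G)\le n/2$ by \cite{FS}, and the same follows for forests by taking products. Induction on $k$ gives the claim.
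\end{proof}

Finally we show that constant coefficients would not have been enough.

\begin{prop}\label{prop:zcl}
Let $n\ge3$ be odd. Over every field, the zero-divisor cup-length of $\Conf_n(K_{2n+1})$ is smaller than $\TC(\Conf_n(K_{2n+1}))=2n$.
\end{prop}

\begin{proof}
Put $X=X_n(K_{2n+1})$. By the argument for Proposition \ref{prop:Kp}, an $n$-cycle in $X$ is supported on cubes whose edges $e_i$ are disjoint. Each codimension-one face of such a cube lies in exactly two of them. Crossing a face either switches the half of an edge or exchanges the unused vertex of $K_{2n+1}$ with a used one. These exchanges generate all permutations of the vertices, so one coefficient determines the cycle. Thus $\dim H^n(X;\F)\le1$.

For dimension reasons we need only consider products of $2n$ zero-divisors of degree one. Such a product has the form
\[
\prod_{i=1}^{2n}(u_i\times1-1\times u_i)=\pm\sum_{|J|=n}\varepsilon(J)\,u_J\times u_{J^c},
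\]
where $u_J=\prod_{i\in J}u_i$ and $\varepsilon(J)$ is the sign of the shuffle. Since $\dim H^n(X;\F)\le1$, we have $u_J\times u_{J^c}=u_{J^c}\times u_J$. Since $n$ is odd, $\varepsilon(J^c)=-\varepsilon(J)$. So the terms cancel in pairs.
\end{proof}

\section{On the remaining cases and on unordered configuration spaces}

If $P_n(G)$ is free, then $\Conf_n(G)$ is homotopy equivalent to a graph, whose topological complexity is well known. For the other cases, Theorem \ref{thm:D} suggests a version of Farber's conjecture with no condition on $n$.

\begin{question}\label{q}
Is $\TC_r(\Conf_n(G))=r\cd P_n(G)$ whenever $\cd P_n(G)\ge2$?
\end{question}

Theorem \ref{thm:D} gives a positive answer at the largest possible value of the cohomological dimension. The answer is also positive at the smallest.

\begin{prop}\label{prop:two}
If $\cd P_n(G)=2$, then $\TC_r(\Conf_n(G))=2r$ for all $r\ge2$. In particular, Question \ref{q} has a positive answer if $n\le3$ or $m\le3$.
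\end{prop}

\begin{proof}
We have $n,m\ge2$. If $n=2$ or $m=2$, use Theorem \ref{thm:D}. If $n\ge4$, use Theorem \ref{thm:S} with $k=0$ and $j=2$.

Now let $n=3$ and $m\ge3$. If some cycle misses an essential vertex, use Theorem \ref{thm:S} with $k=j=1$. Otherwise no cycle has a chord and there are no loops. So $G$ is a tree, or it has a single cycle and this cycle contains all essential vertices. For these graphs the braid group on three strands is quasi-isometric to a free group \cite{AO}. Being torsion-free, it is free, which contradicts $\cd P_3(G)=2$.
\end{proof}

Question \ref{q} remains open for $3\le\cd P_n(G)<\min\{n,m\}$, apart from cases where Theorem \ref{thm:S} is sharp, such as Theorem \ref{thm:K}(3). By Theorem \ref{thm:W} it would suffice to find a non-zero product of wall classes in degree $\cd P_n(G)$. We do not know whether one always exists. Nor do we have a graph-theoretic formula for $\cd P_n(G)$ in general.

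The comparison with the unordered space $\UConf_n(G)$ was also raised in \cite{LR}. For large $n$ the two topological complexities agree, by Jankiewicz and Schreve \cite{JS}. The two fundamental groups always have the same cohomological dimension. Hence
\[
\TC_r(\UConf_n(G))\le\TC_r(\Conf_n(G))
\]
whenever Question \ref{q} has a positive answer, and in particular whenever $\cd P_n(G)$ equals $2$ or equals $\min\{n,m\}\ge2$.

Theorem \ref{thm:D} itself has no unordered analogue. For four particles on the tree shaped like the letter H, the cohomological dimension is $2=\min\{n,m\}$, while the unordered topological complexity is $3$ \cite{LR}. Theorem \ref{thm:cubes} and Proposition \ref{prop:detect} still apply to the unordered model. What is lost is the cyclic shift of labels, which produced the second set of colours.

\end{document}
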